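\documentclass[11pt,leqno]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mA}{\mathbf{A}}
\newcommand{\mQ}{\mathbf{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}

\title{A Column Number Bound for the Circuit Imbalance Measure\\ via Volumes of Pyramids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dadush, Eisenbrand, Pinchasi, Rothvoss and Singer (2025) proved that a real $d\times n$ matrix $\mA$ with non-collinear columns satisfies $n\le \pi d^4\kappa_\mA$, where $\kappa_\mA$ is its circuit imbalance measure. Kroeker and Lund (2026) lowered the bound to $O(d^2\kappa_\mA)$. Both proofs pass through matroid minors, a point-line incidence theorem and a scaling theorem.

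We give a direct proof of $n\le d^2\kappa_\mA$ that uses none of these. The hyperplanes orthogonal to the columns cut the polytope $\{y:\|\mA^{\mathsf T}y\|_\infty\le d\kappa_\mA\}$ into cells, and each cell contains a point far from all the hyperplanes. The pyramids joining these points to the walls of their cells do not overlap, and those standing on any one hyperplane fill at least a $1/(d^2\kappa_\mA)$ fraction of the polytope.
\end{abstract}

\section{Introduction}

Bounding the subdeterminants of an integer matrix limits how many different columns it can have. Heller~\cite{Heller} showed that a totally unimodular matrix with $d$ rows has at most $\binom{d+1}{2}$ non-collinear columns. Here and below, \emph{non-collinear} means that the columns are nonzero and none is a multiple of another. An integer matrix of rank $d$ is \emph{$\Delta$-modular} if its $d\times d$ subdeterminants are at most $\Delta$ in absolute value. The number of distinct columns of such a matrix was bounded by $O(d^2\Delta^2)$ by Lee, Paat, Stallknecht and Xu~\cite{LPSX}, and by $O(d^4\Delta)$ by Averkov and Schymura~\cite{AS}. The bound $O(d^2\Delta)$ was recently obtained by Pribytkova, Gribanov, Taletskii and Moiseev~\cite{PGTM} and by Kroeker and Lund~\cite{KL}.

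\subsubsection*{The Circuit Imbalance Measure}

For real matrices, the role of $\Delta$ is taken by a condition measure from linear programming, surveyed by Ekbatani, Natura and V\'egh~\cite{ENV}. Let $\mA=(a_1,\dots,a_n)\in\R^{d\times n}$. A \emph{minimal linear dependence} of $\mA$ is a nonzero vector in $\ker(\mA)$ of inclusion-minimal support. The \emph{circuit imbalance measure} is
\[
\kappa_\mA:=\max\bigl\{|x_i/x_j| : x \text{ a minimal linear dependence of }\mA,\ i,j\in[n],\ x_j\neq0\bigr\},
\]
with the usual convention $\kappa_\mA=1$ if $\ker(\mA)=\{0\}$. It is at least $1$ and depends only on $\ker(\mA)$.

The main theorem of Dadush, Eisenbrand, Pinchasi, Rothvoss and Singer~\cite[Theorem~1.1]{DEPRS} states that $n\le\pi d^4\kappa_\mA$ if $d\ge4$ and the columns are non-collinear. Following Geelen, Nelson and Walsh~\cite{GNW}, they first show that the matroid of $\mA$ excludes a line of length $O(\kappa_\mA)$ as a minor. They then repeatedly contract a point that lies on many lines. In high rank such a point comes from a rank bound for design matrices, which rests on matrix scaling. In low rank it comes from a consequence of Langer's orbifold Miyaoka--Yau inequality.

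The simplest earlier proof that we know is due to Kroeker and Lund~\cite[Corollary~5.7]{KL}, and it gives $n=O(d^2\kappa_\mA)$. It keeps the reduction to excluded lines and the induction by contraction, but finds the point differently. After contracting a suitable dense flat, they put the vectors in nearly radial isotropic position~\cite{Barthe} and apply a second moment estimate, as in work of de~Borbon and Panov~\cite{dBP}.

\subsection{Our contributions}

We give a short proof of the following statement, which contains \cite[Theorem~1.1]{DEPRS}. The order of the bound is that of~\cite{KL}; the contribution is the proof.

\begin{theorem}\label{thm:main}
Let $d\ge1$. Every matrix $\mA\in\R^{d\times n}$ with non-collinear columns satisfies $n\le d^2\kappa_\mA$.
\end{theorem}

We work with the hyperplanes $H_i:=\{y\in\R^d:\ip{a_i}{y}=0\}$. They cut $\R^d$ into closed full dimensional cones, called the \emph{chambers} of $\mA$. The measure $\kappa_\mA$ enters only through the next lemma, which finds a point deep inside each chamber.

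\begin{lemma}\label{lem:deep}
Let $\mA\in\R^{d\times n}$ have rank $d$ and nonzero columns. Every chamber $C$ contains a point $v_C$ with $1\le|\ip{a_j}{v_C}|\le d\kappa_\mA$ for all $j\in[n]$.
\end{lemma}

The second lemma comes from adding up the volumes of the pyramids with apex $v_C$ over the walls of $C$. It is the only place where non-collinearity matters.

\begin{lemma}\label{lem:pyramids}
Let $\mA\in\R^{d\times n}$, $d\ge2$, have non-collinear columns, and let $K\subseteq\R^d$ be compact and convex. Suppose that every chamber $C$ contains a point $v_C\in K$ with $|\ip{a_i}{v_C}|\ge1$ for all $i\in[n]$. Then
\[
\vol_d(K)\ \ge\ \frac2d\sum_{i=1}^n\frac{\vol_{d-1}(K\cap H_i)}{\|a_i\|}.
\]
\end{lemma}

For the right polytope $K$, each hyperplane contributes at least $\vol_d(K)/(d^2\kappa_\mA)$ to the right hand side, and Theorem~\ref{thm:main} follows. There is no induction, no separate treatment of rank two, and no use of minors, incidence bounds or scaling. We do use the classical fact that, among parallel sections of a symmetric convex body, the central one is largest. This only serves to save a factor of $d$. Taking $K$ to be a ball avoids it and gives $n\le d^3\kappa_\mA$, which still implies the theorem of~\cite{DEPRS}. Both choices are carried out in Section~\ref{sec:main}.

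The technique comes from work on the diameter of polyhedra. Bonifas, Di~Summa, Eisenbrand, H\"ahnle and Niemeier~\cite[Lemma~3]{BDEHN} use pyramids to bound the surface area of a normal cone by its volume. Dadush and H\"ahnle~\cite{DH} bound the diameter under the sole assumption that each normal cone has a deep point, and their bound is expressed in terms of $\kappa_\mA$ in~\cite{ENV}. Our chambers are the normal cones of a zonotope of diameter $n$, so these results bear on the column number, although they lose a logarithmic factor. Lemma~\ref{lem:deep} is a proximity estimate of a standard kind (see~\cite{ENV}). What we add is the observation that the walls of the chambers fit together into $n$ whole hyperplanes, so that their total area counts the columns.

The excluded line theorem of~\cite{DEPRS}, which our proof bypasses, is of independent interest and does not follow from Theorem~\ref{thm:main}. Appendix~\ref{app:line} shows that one step can be dropped from the proof of its sharp form in~\cite{KL}. Nothing else in the paper depends on that appendix.

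\subsection{Further Applications}

For integer matrices the same two steps also handle collinear columns. This gives a short proof of the $O(d^2\Delta)$ bound of~\cite{PGTM,KL}.

\begin{corollary}\label{cor:delta}
Let $\mA\in\Z^{d\times n}$ be $\Delta$-modular of rank $d$, with columns that are nonzero and distinct up to sign. Then $n\le d^2\Delta$.
\end{corollary}

\subsection{Open Questions}

Theorem~\ref{thm:main} is tight up to a constant factor when either $\kappa_\mA$ or $d\ge2$ is fixed. When both grow, the standard examples have only $\Omega(d^2+d\kappa_\mA)$ columns~\cite{KL}, and we do not know the true order. We also do not know a volume proof of the bound $O(d^2\kappa_\mA^2)$ of~\cite{KL} for complex matrices, since complex hyperplanes do not cut space into chambers.

\section{Convex Geometry Preliminaries}

We write $\|\cdot\|$ for the Euclidean norm and $\vol_k$ for $k$-dimensional volume. A \emph{basis} of a matrix $\mA\in\R^{d\times n}$ of rank $d$ is a set $B\subseteq[n]$ indexing an invertible $d\times d$ submatrix $\mA_B$. Formally, a \emph{chamber} is a cone
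\[
C=\{y\in\R^d:\sigma_i\ip{a_i}{y}\ge0\text{ for all }i\in[n]\},\qquad \sigma\in\{-1,1\}^n,
\]
with nonempty interior. When the columns are nonzero, the interior is the set where all $n$ inequalities are strict, so different chambers have disjoint interiors.

We use three textbook facts.
\begin{enumerate}
\item A nonempty polyhedron in $\R^d$ whose constraint vectors span $\R^d$ has a vertex, that is, a point at which $d$ linearly independent constraints are tight~\cite[Chapter~8]{Schrijver}.
\item A pyramid in $\R^d$ with base $F$ and height $h$ has volume $h\vol_{d-1}(F)/d$.
\item Let $K=-K$ be compact and convex, and let $H$ be a hyperplane through the origin. If every point of $K$ is within distance $\rho$ of $H$, then
\begin{equation}\label{eq:section}
\vol_d(K)\le2\rho\,\vol_{d-1}(K\cap H).
\end{equation}
\end{enumerate}
For a ball of radius $\rho$, inequality~\eqref{eq:section} just says that the ball fits in its circumscribed cylinder. In general it follows from the Brunn--Minkowski inequality, in the form $\vol_k(\frac12(X+Y))\ge\sqrt{\vol_k(X)\vol_k(Y)}$ for nonempty compact convex $X,Y\subseteq\R^k$~\cite[Section~7.1]{Schneider}. Indeed, if $S$ is a section of $K$ parallel to $H$, then $\frac12(S+(-S))\subseteq K\cap H$. Hence $\vol_{d-1}(S)\le\vol_{d-1}(K\cap H)$, and integrating over the sections gives~\eqref{eq:section}.

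\section{From the \texorpdfstring{$\kappa_\mA$}{kappa} measure to a deep point in every chamber}

\begin{proof}[Proof of Lemma~\ref{lem:deep}]
Let $\sigma$ be the sign vector of $C$. The polyhedron
\[
\{y\in\R^d:\sigma_i\ip{a_i}{y}\ge1\text{ for all }i\in[n]\}\subseteq C
\]
is nonempty, since it contains a large multiple of any interior point of $C$. Let $v_C$ be one of its vertices. Then $|\ip{a_i}{v_C}|\ge1$ for all $i$, with equality for all $i$ in some basis $B$.

For $j\notin B$, write $a_j=\sum_{i\in B}\lambda_ia_i$. Up to scaling, this is the only linear dependence supported in $B\cup\{j\}$, so it is minimal. The coefficient of $a_j$ is $1$, so $|\lambda_i|\le\kappa_\mA$ for all $i\in B$. Therefore $|\ip{a_j}{v_C}|\le\sum_{i\in B}|\lambda_i|\le d\kappa_\mA$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We now deduce the theorem from the two lemmas. Lemma~\ref{lem:pyramids} is proved in the next section.

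\begin{proof}[Proof of Theorem~\ref{thm:main}]
Deleting a row that depends on the others preserves $\ker(\mA)$, and with it $\kappa_\mA$ and non-collinearity. So we may assume that $\mA$ has rank $d$. If $d=1$ then $n=1$, so let $d\ge2$. The set
\[
K:=\{y\in\R^d:|\ip{a_i}{y}|\le d\kappa_\mA\text{ for all }i\in[n]\}
\]
is a symmetric polytope of positive volume, and it contains the points $v_C$ of Lemma~\ref{lem:deep}. It lies within distance $d\kappa_\mA/\|a_i\|$ of $H_i$. Lemma~\ref{lem:pyramids} and~\eqref{eq:section} give
\[
\vol_d(K)\ \ge\ \frac2d\sum_{i=1}^n\frac{\vol_{d-1}(K\cap H_i)}{\|a_i\|}
\ \ge\ \frac2d\cdot n\cdot\frac{\vol_d(K)}{2d\kappa_\mA}.
\]
Hence $n\le d^2\kappa_\mA$.
\end{proof}

\paragraph{Avoiding Brunn--Minkowski.}
Again let $\mA$ have rank $d\ge2$. As in~\cite{ENV}, choose a basis $B$ maximizing $|\det\mA_B|$ and replace $\mA$ by $\mA_B^{-1}\mA$, which has the same kernel. By Cramer's rule all entries now lie in $[-1,1]$, so $\|a_i\|\le\sqrt d$. The standard unit vectors are among the columns, so the coordinates of each $v_C$ are at most $d\kappa_\mA$ in absolute value. We may therefore take for $K$ the ball of radius $\rho=d^{3/2}\kappa_\mA$ about the origin. Lemma~\ref{lem:pyramids} and the cylinder case of~\eqref{eq:section} give $1\ge\frac2d\cdot\frac n{\sqrt d}\cdot\frac1{2\rho}$, that is, $n\le d^3\kappa_\mA$.

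\section{A proof of Lemma~\ref{lem:pyramids}}

\begin{proof}[Proof of Lemma~\ref{lem:pyramids}]
For each chamber $C$ and each $i\in[n]$, let
\[
F_{C,i}:=K\cap C\cap H_i,\qquad P_{C,i}:=\conv(F_{C,i}\cup\{v_C\})\subseteq K\cap C.
\]
The apex $v_C$ is at distance at least $1/\|a_i\|$ from $H_i$, so $\vol_d(P_{C,i})\ge\vol_{d-1}(F_{C,i})/(d\|a_i\|)$. Both sides are zero if the base is empty or has dimension less than $d-1$.

Since the columns are non-collinear, $H_i\cap H_j$ has dimension $d-2$ for $i\ne j$. This has two consequences.

First, the pyramids overlap only in sets of volume zero. This is clear for pyramids in different chambers. Suppose that $z\in P_{C,i}\cap P_{C,j}$ with $i\neq j$ and $z\ne v_C$. The ray from $v_C$ through $z$ meets both $F_{C,i}$ and $F_{C,j}$, which lie in the boundary of $C$. As $v_C$ is interior to the convex set $C$, the ray meets this boundary only once, so it does so in $H_i\cap H_j$. Thus $z$ lies in the hyperplane spanned by $v_C$ and $H_i\cap H_j$.

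Second, almost every point of $H_i$ lies on no other $H_j$. Such a point belongs to exactly two chambers, one on each side of $H_i$. Thus $\sum_C\vol_{d-1}(F_{C,i})=2\vol_{d-1}(K\cap H_i)$.

Together these give
\[
\vol_d(K)\ \ge\ \sum_{i=1}^n\sum_C\vol_d(P_{C,i})\ \ge\ \sum_{i=1}^n\frac{2\vol_{d-1}(K\cap H_i)}{d\,\|a_i\|}.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{An application to integer matrices}

\begin{proof}[Proof of Corollary~\ref{cor:delta}]
The case $d=1$ is clear, so let $d\ge2$. Choose a longest column from each class of collinear columns, and call the chosen columns $b_1,\dots,b_k$. Write $b_i=m_ip_i$, where $m_i$ is a positive integer and $p_i\in\Z^d$ is primitive. Up to sign, every column in the class of $b_i$ is one of $p_i,2p_i,\dots,m_ip_i$. Hence $n\le\sum_im_i$.

Consider a chamber $C$ of $(p_1,\dots,p_k)$. As in the proof of Lemma~\ref{lem:deep}, it contains a point $v_C$ with $|\ip{p_i}{v_C}|\ge1$ for all $i$, with equality on a basis $B$. For any $j\in[k]$, write $b_j=\sum_{i\in B}\lambda_ib_i$. The determinant of $(b_i)_{i\in B}$ is a nonzero integer multiple of $m_i$ for each $i\in B$, so Cramer's rule gives $|\lambda_i|\le\Delta/m_i$. Therefore $|\ip{b_j}{v_C}|\le\sum_{i\in B}|\lambda_i|m_i\le d\Delta$.

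So the symmetric polytope $K:=\{y:|\ip{b_j}{y}|\le d\Delta\text{ for all }j\in[k]\}$ contains every $v_C$. It lies within distance $d\Delta/(m_i\|p_i\|)$ of $p_i^\perp$. Applying Lemma~\ref{lem:pyramids} to $(p_1,\dots,p_k)$ and then~\eqref{eq:section}, we get
\[
\vol_d(K)\ \ge\ \frac2d\sum_{i=1}^k\frac{m_i\vol_d(K)}{2d\Delta}.
\]
Hence $n\le\sum_im_i\le d^2\Delta$.
\end{proof}

\appendix

\section{The excluded line minor bound}\label{app:line}

The intermediate result \cite[Theorem~1.5]{DEPRS} bounds the size of a simple complex representable matroid of rank $d\ge3$ with no $U_{2,l}$ minor by $\frac14d^4l$. Its sharp form is due to Geelen, Nelson and Walsh~\cite{GNW} in large rank, and to Kroeker and Lund in every rank.

\begin{theorem}[{\cite[Theorem~1.5]{KL}}]
Let $l\ge3$. A simple complex representable matroid $\cM$ of rank $d$ with no $U_{2,l}$ minor has at most $h(d):=d+(l-3)\binom d2$ elements.
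\end{theorem}

The proof below follows~\cite{KL}. The scaling step is that of Barthe~\cite{Barthe} and Forster~\cite{Forster}, and the counting step is that of de~Borbon and Panov~\cite{dBP}. Our one change is to note that the induction hypothesis already rules out dense flats. There is then no need to select and contract such a flat~\cite[Lemma~2.4]{KL}, or to track the parallel vectors this creates.

\begin{proof}
We use induction on $d$. The cases $d\le2$ are clear. Let $d\ge3$, let $\mA=(a_1,\dots,a_n)\in\C^{d\times n}$ represent $\cM$, and suppose that $n>h(d)$. Since $h(k)/k$ is nondecreasing, the induction hypothesis shows that a subspace of dimension $k<d$ contains at most $kn/d$ of the columns.

\emph{Scaling.} For $x\in\R^n$, let
\[
\mQ(x):=\sum_ie^{x_i}a_ia_i^*,\qquad \Phi(x):=\log\det\mQ(x)-\frac dn\sum_ix_i.
\]
We claim that $\Phi$ is bounded below. Given $x$, relabel so that $x_1\ge\dots\ge x_n$, and let $B=\{j_1<\dots<j_d\}$ be the basis chosen greedily in this order. The first $j_k-1$ columns span a space of dimension $k-1$, so $j_k-1\le(k-1)n/d$. Hence $x_{j_k}\ge x_{\lceil s\rceil}$ for $(k-1)n/d<s\le kn/d$. Integrating over $s$ and summing over $k$ gives $\frac nd\sum_{j\in B}x_j\ge\sum_ix_i$. Since $\mQ(x)\succeq\sum_{j\in B}e^{x_j}a_ja_j^*$, it follows that $\Phi(x)\ge\log|\det\mA_B|^2$. There are finitely many bases, so the claim holds.

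For $\varepsilon>0$, the function $\Phi(x)+\varepsilon\sqrt{1+\|x\|^2}$ thus has a minimizer $x$, and there $\|\nabla\Phi(x)\|\le\varepsilon$. The vectors $u_i:=\sqrt{n/d}\;e^{x_i/2}\,\mQ(x)^{-1/2}a_i$ satisfy $\sum_iu_iu_i^*=\frac ndI$ and $\partial_i\Phi(x)=\frac dn(\|u_i\|^2-1)$. Let $\varepsilon\to0$ along a sequence for which these bounded vectors converge. The limits, again called $u_i$, are unit vectors with $\sum_iu_iu_i^*=\frac ndI$. Rank cannot increase in the limit, so $\{u_i:i\in L\}$ has rank at most two for every line (rank two flat) $L$ of $\cM$.

\emph{Counting.} The Hermitian matrix $\sum_{i\in L}u_iu_i^*$ has trace $|L|$ and rank at most two. By Cauchy--Schwarz, the trace of its square satisfies $\sum_{i,j\in L}|u_i^*u_j|^2\ge|L|^2/2$. Any two distinct elements lie on exactly one line, so
\[
\frac{n^2}d-n=\sum_{i\ne j}|u_i^*u_j|^2\ \ge\ \sum_L\Bigl(\frac{|L|^2}2-|L|\Bigr)=\frac12\sum_{i=1}^n\sum_{L\ni i}(|L|-2).
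\]
The lines through $i$ correspond to the elements of the simplification of $\cM/i$, so by induction there are at most $h(d-1)$ of them. As $\sum_{L\ni i}(|L|-1)=n-1$, each inner sum is at least $n-1-h(d-1)$. Rearranging gives
\[
\Bigl(1-\frac2d\Bigr)n\ \le\ h(d-1)-1=\Bigl(1-\frac2d\Bigr)h(d),
\]
which contradicts $n>h(d)$.
\end{proof}

\end{document}
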